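# Seifert genus and the depth of unknotting tunnels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann proved that a tunnel number one knot of genus one is a (1,1)-knot, and hence a 2-bridge knot or a satellite. We extend this to every genus: each unknotting tunnel of a nontrivial knot of genus g has depth at most 2g−1. The bound is attained for every g. We also construct infinitely many hyperbolic tunnel number one knots of genus two that are not (1,1)-knots.

## 1. Introduction

Let S³ = V ∪_Σ W be the genus two Heegaard splitting. A *disk* means an isotopy class of nonseparating disks in V. Cutting V along a disk τ leaves a solid torus, whose core K_τ has an unknotting tunnel dual to τ. Every unknotting tunnel arises in this way. A disk τ is *primitive* if K_τ is trivial.

The *depth* of τ, defined by Cho and McCullough [CM2], is the least k for which there are disks D₀,…,D_k = τ with D₀ primitive and consecutive disks disjoint. It is the number of Goda–Scharlemann–Thompson moves [GST] needed to build the tunnel. The tunnels of depth one are the (1,1)-tunnels, those coming from a 1-bridge position on an unknotted torus.

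### Previous results

- Scharlemann [Sc] proved that tunnel number one knots of genus one are (1,1)-knots. By Matsuda [Ma] they are therefore 2-bridge knots or satellites, as Goda and Teragaito conjectured. All their tunnels have depth one.
- Essential surfaces bound the Hempel distance of a splitting, by arguments going back to Hartshorn [Ha]. This does not bound depth, because tunnels of distance two can have arbitrarily large depth [CM2]. Cho and McCullough found the least *bridge number* at each depth; it grows exponentially [CM2]. I know of no earlier bound on depth for knots of a fixed genus g ≥ 2.
- Tunnel number one knots that are not (1,1) exist [MSY, EM], even with crosscap number two [RV]. Eudave-Muñoz, Manjarrez-Gutiérrez and Ramírez-Losada classified the (1,1)-knots of genus two. They predicted that some tunnel number one knots of genus two are not (1,1) [EMR, §1].

### New results

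**Theorem A.** If τ is an unknotting tunnel of a nontrivial knot K ⊂ S³, then

depth(τ) ≤ 2g(K) − 1.

**Theorem B.** For every k ≥ 1, the least genus of a knot with a tunnel of depth k is ⌊k/2⌋ + 1. In particular, Theorem A is sharp in every genus.

**Theorem C.** There are infinitely many hyperbolic knots of genus two and tunnel number one whose groups cannot be generated by a meridian and one other element. None of them is a (1,1)-knot.

The case g = 1 of Theorem A, together with [Ma], gives the main theorem of [Sc]. Our proof does not use [Sc]. Theorem C confirms the prediction of [EMR].

To prove Theorem A we follow the Cho–McCullough cabling sequence of τ and read the disks as words in π₁W. Linking number with K gives a height function on these words. The genus bounds the oscillation of the last word from above (§2), and the depth bounds it from below (§§3–5).

## 2. Disks, heights and genus

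A *pair* or *triple* is a set of two or three distinct, disjoint disks. Let 𝒯 be the graph that joins each triple to its three pairs. We use the following results from [CM1, §§3–5] and [Ch].

- 𝒯 is a tree, and the pairs and triples containing a disk D span a subtree 𝒯_D.
- The pairs and triples of primitive disks span a subtree 𝒯₀. It meets 𝒯_D for every primitive D.
- The boundaries of a primitive pair represent a basis of F = π₁W, up to conjugating each element.

Until the end of §5, fix a nonprimitive disk τ\* and put K = K_{τ\*}. Take a shortest path

μ₀, θ₀, μ₁, θ₁, …, μ_N, θ_N

in 𝒯 from a primitive pair to a triple containing τ\*. Write θ_i = μ_i ∪ {τ_i}. Then τ₀ is not primitive and τ_N = τ\*. The pair μ_{i+1} consists of τ_i and one disk of μ_i.

Let x, y be a basis of F given by μ₀. Let φ: F → ℤ be an epimorphism killing ∂τ\*. We may assume φ(x), φ(y) ≥ 0. Put ν = φ(x) + φ(y), and call v(D) = |φ(∂D)| the *value* of the disk D.

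Every pair gives a basis of H₁(W). Its two values are therefore coprime, and the third value of a triple containing it is their sum or their absolute difference. Homology classes up to sign map each triple to a triangle of the Farey graph. Choose coordinates in which τ\* maps to 1/0, so that values are denominators. Let δ(D) be the Farey distance from the class of D to 1/0, and put

n(D) = ν + depth(D),  Φ(D) = n(D) + δ(D).

We have δ(D) ≤ v(D), and δ(D) = 0 only when v(D) = 0. Each of n and δ differs by at most one on the two disks of a pair. For a triple {α,β,τ}:

**(2.1)** If v(β) = v(α) + v(τ) with both summands positive, then min(Φ(α), Φ(τ)) ≤ Φ(β).

Indeed, the Farey edge ατ separates β from 1/0, so one of its ends has smaller δ than β.

### Heights

Let X be the Cayley tree of F, and extend φ linearly over its edges to h: X → ℝ. The *range* of a path is its image under h. Its *width* is the length of its range.

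A nontrivial λ ∈ F has an axis in X. A *period* is a segment of the axis from a point to its image under λ^{±1}. The *ascending* direction is the one in which a period has height change |φ(λ)|. If φ(λ) = 0, either direction may be used. The *drop* of λ is

d(λ) = max{ h(a) − h(b) : a precedes or equals b on the ascending axis }.

Equivalently, d(λ) is the largest k such that the cyclic word λ can be cut into two arcs with height changes ≥ k and ≤ −k. Every period contains one of these arcs. So every period has width at least d(λ), with equality if φ(λ) = 0.

The next estimate is a known type of formula, originating in Brown's algorithm [Br]; see [FT]. We include a proof, using skew field coefficients as in [Co].

**Proposition 2.1.** d(τ\*) − ν ≤ 2g(K) − 1.

*Proof.* The exterior E of K is W with a 2-handle attached along ∂τ\*. Its group π = ⟨x,y | τ\*⟩ is a torsion-free one-relator group, so ℤπ embeds in a skew field [LL]. All homology in this proof has local coefficients in that skew field. Put w = d(τ\*).

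The infinite cyclic cover Ẽ is homotopy equivalent to the corresponding cover of the presentation complex. This complex has vertex set ℤ. It has 2-cells R_j, j ∈ ℤ, whose boundaries have ranges [j, j+w].

No proper nonempty subword of a cyclically reduced relator is trivial in the one-relator group [We]. Hence the coefficient in ∂R_j of any edge that R_j traverses is a nonempty signed sum of distinct group elements. It is therefore nonzero. So if a nonzero 2-chain has least index i and greatest index j, its boundary involves an edge at the vertex i and an edge at the vertex j+w.

It follows that H₂(Ẽ) = 0. It also follows that the first homology of the full subcomplex on the vertices 0,…,w injects into H₁(Ẽ). That subcomplex has Euler characteristic

(w+1) − (2w+2−ν) + 1 = ν − w.

Thus dim H₁(Ẽ) ≥ w − ν.

By [ST, Proposition 4.2], some minimal genus Seifert surface S is disjoint from the tunnel, and so from the 2-handle. Let E_k ⊂ Ẽ be a union of k consecutive copies of E cut along S. It is a handlebody with some of the lifted 2-handles attached. Hence H₂(E_k) injects into H₂(Ẽ) = 0. Also H₀(E_k) = 0, since π₁S has nontrivial image in π. Therefore

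dim H₁(E_k) = −χ(E_k) = −χ(S) = 2g(K) − 1.

Taking the direct limit gives dim H₁(Ẽ) ≤ 2g(K) − 1. ∎

## 3. How the words grow

This section shows that the words along the path grow without cancellation. This is in the spirit of the theory of waves in genus two diagrams; compare [Be].

### The hyperelliptic involution

Give Σ a hyperbolic metric. Its hyperelliptic involution ι preserves every simple closed geodesic. It reflects each nonseparating one, and it exchanges the two pairs of pants cut out by a triple [HS].

In particular, ι preserves the kernel of π₁Σ → F. So the group of all lifts of 1 and ι to ℍ² acts on F by conjugation. Since Out(F) = GL₂(ℤ), its image in Aut(F) is G = F ⋊ ℤ/2, where ℤ/2 inverts x and y.

The group G acts on X. An element s ∈ G∖F satisfies h∘s = c − h for some constant c. It reverses the arrows on edges, so it fixes no edge pointwise. A *copy* of a configuration in X means its image under an element of G.

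Let β ∈ F be represented by a lift to ℍ² of a nonseparating geodesic. The rotations of order two about the lifted fixed points of ι on this line give involutions β^k s ∈ G∖F, k ∈ ℤ. They reflect the axis of β. We call them the *half-turns* of that axis.

### Bridges and lollipops

Write a triple θ_i as θ = (α,β;τ), where τ = τ_i. Call α and β its *loops*. Let P be one of its two pairs of pants. A *seam* of P is the simple arc, unique up to isotopy, joining two given boundary components.

Base the curves α and β along their seam, and orient them so that τ = αβ in π₁P. We use the same letters for their images in F. The resulting pair of axes in X is well defined up to G.

Call θ *separated* if these two axes are disjoint. They are then joined by a *bridge* J = [p,q], with p on the α-axis and q on the β-axis. The two reduced paths

q → p → α^{±1}p → α^{±1}q

are the *α-lollipops* at q. Define β-lollipops symmetrically.

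One period of the axis of αβ is [β⁻¹q, q] followed by an α-lollipop. So the cyclic word τ is obtained from the cyclic word β by inserting an α-lollipop, without cancellation. The same holds with α and β exchanged.

**Lemma 3.1.** The triple θ₀ is separated, and its bridge has width at least max(φ(x), φ(y)). If v(τ₀) = |φ(x) − φ(y)|, the bridge has width at least ν.

*Proof.* We may take α = x and β = w y^{±1} w⁻¹, where the reduced word w does not begin with x^{±1} or end with y^{±1}. Since τ₀ is not primitive, w ≠ 1. So w begins with y^{±1}, ends with x^{±1}, and labels a bridge between the axes. This proves the first assertion.

For the second we may assume φ(x), φ(y) > 0. Then τ₀ = x w y⁻¹ w⁻¹. Because of ι, this cyclic word is unchanged when its letters are listed in reverse order. So xy and yx occur in it equally often. Exactly one such occurrence involves one of the two displayed letters x and y⁻¹. Hence w or w⁻¹ contains xy or yx, and w has width at least ν. ∎

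Now let θ′ = (α,τ;τ′) be the triple following θ = (α,β;τ). We say that α is *kept* and β is *discarded*. Primes always refer to θ′.

**Lemma 3.2.** If θ is separated, so is θ′. For some r ≥ 0, its bridge is a reduced concatenation

J′ = J · b₀ · ℓ₁ · b₁ ⋯ ℓ_r · b_r

with the following properties.

1. Each ℓ_j is a copy of an α-lollipop. Each b_j is a possibly trivial segment of a copy β_j of the β-axis, starting at a point q_j. Here β₀ is the β-axis and q₀ = q. For j ≥ 1, the data (β_j, q_j, ℓ_j reversed) are a copy of (β-axis, q, an α-lollipop at q).
2. For j < r there is a half-turn s of β_j such that b_j = [q_j, sq_j] and ℓ_{j+1} is the s-image of a lollipop at q_j.
3. The τ-axis of θ′ meets β_r in one period [s⁻q_r, s⁺q_r], where s^± are half-turns of β_r. It leaves the ends of this period along the s^±-images of lollipops at q_r. The segment b_r is the shortest path from q_r to this period.
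4. ∂τ′ is homologous to ±∂β if and only if r is odd.

*Proof.* Let P′ be the pair of pants of θ′ lying on the same side of α as P. Put its seam from α to τ in minimal position with β. The seam crosses β, since τ′ ≠ β. Let r+1 be the number of crossings.

The crossings cut the seam into essential simple arcs, lying alternately in P and ιP. The first is a seam from α to β, and the last is a seam from β to τ. Each intermediate arc joins β to itself. It is therefore homotopic to a path that follows the seam to α, goes once around α, and returns.

Lift to ℍ². To each lift of α, β or τ, associate the axis in X of its stabilizer. A lifted α–β seam gives a copy of the two axes and their bridge. A lifted β–τ seam gives a copy of the axes of β and αβ.

The lifted α–β seams that meet a given lift of β from one side form a single orbit under its stabilizer. Any one of them is exchanged with any one on the other side by a half-turn. This gives a path with properties 1–3.

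Backtracking could occur only if two copies of J, coming from opposite sides, left β_j along the same edge. The half-turn exchanging them would fix that edge pointwise, which is impossible. For the same reason, the last edge of the path is not on the τ-axis. The path begins with J, so it is a bridge between disjoint axes.

Finally, the seam of P′ reaches τ from the side of P exactly when r is odd. In that case the third boundary class of P′ is ±(τ−α) = ±β. Otherwise it is ±(τ+α). ∎

Thus every θ_i is separated.

## 4. Height estimates

For θ = (α,β;τ), put A = v(α), B = v(β) and C = v(τ).

Let m_α be the minimum of h on the ray from q to the ascending end of the α-axis. Let M_α be the maximum of h on the ray from q to its descending end. Define m_β and M_β in the same way, using rays from p. Put

I_α = [m_α, M_α],  I_β = [m_β, M_β],  Z = I_α ∪ I_β = [m, M].

Both I_α and I_β have integer endpoints and contain the range of J. We write |I| for the length of an interval I.

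The two α-lollipops at q have ranges [m_α, M_α+A] and [m_α−A, M_α]. Their common width is

L_α = |I_α| + A.

Define L_β likewise. For either loop λ,

**(4.1)** L_λ ≥ d(λ) and L_λ ≥ width(J) + v(λ).

Call β *dominant* if I_α lies in the interior of I_β. So β is not dominant exactly when I_α contains an endpoint of Z. Put

Y_α = I_α if β is dominant,  Y_α = Z otherwise.

Define dominance of α, and Y_β, symmetrically. Dominance and all these lengths are unchanged by G and by replacing φ with −φ.

**Lemma 4.1.** Let s be a half-turn of the β-axis, with h∘s = c − h. The interval

N_s = I_α ∪ h([q,sq]) ∪ (c − I_α)

contains Y_α and c − Y_α. If β is not dominant, N_s is the convex hull of Z ∪ (c − Z).

*Proof.* The interval N_s is invariant under t ↦ c − t. The assertion is clear if β is dominant. Otherwise we may assume M_α = M, by symmetry.

Let a be a point of the ascending β-ray from q. If a ∉ [q,sq], then sa lies on the descending β-ray from q. Hence

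h(a) = c − h(sa) ≥ c − M ≥ min N_s.

It follows that N_s contains Z, and so also c − Z.

Conversely, [q,sq] lies on one of the two β-rays from q. Its range is thus bounded below by m or above by M. This range is also invariant under t ↦ c − t, so it lies in the stated convex hull. ∎

**Lemma 4.2.** Suppose C = |A − B|. Then:

(a) if B ≥ A, then d(τ) ≥ d(β);

(b) d(τ) ≥ max(M_α − m_β, M_β − m_α) + min(A,B).

*Proof.* We may assume φ(α) = A and φ(β) = −B.

(a) Cut the cyclic word β into arcs with height changes d(β) and −d(β)−B. Inserting the α-lollipop adds A to one of these numbers. They remain ≥ d(β) and ≤ −d(β) respectively.

(b) The path [α⁻¹p, βp] reads the cyclic word τ once. It attains the height M_α on [α⁻¹p, q], and the height m_β − B on [q, βp]. These two points cut τ into arcs with height changes −(M_α−m_β)−B and (M_α−m_β)+A. The other estimate is symmetric. ∎

**Lemma 4.3.** In a step from θ to θ′ that keeps α, the following hold.

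(a) I′_α ⊃ I_α, and L′_α, L′_τ ≥ L_α. If r ≥ 1, then L′_α ≥ L_α + A and L′_τ ≥ L_α + C.

(b) If α is dominant in θ′, then L′_τ ≥ L′_α and C ≥ A + 2.

(c) If C = |A − B|, then L′_τ ≥ d(β).

(d) If r ≥ 1 and v(τ′) = |A − C|, then d(τ′) ≥ |Y_α| + A + min(A,C).

(e) If r = 0, A ≥ 1 and C = A + B, then |Y′_α| ≥ |Y_α|.

*Proof.* Let q′ be the end of J′ on the τ-axis. One period of that axis starting at q′ consists of [q′, s⁺q_r], a copy of an α-lollipop, and a translate of [s⁻q_r, q′].

**(a)** The bridge J′ contains J, and the period just described contains a copy of an α-lollipop. This gives the first sentence. If r ≥ 1, then width(J′) ≥ L_α, and (4.1) applies.

**(b)** The endpoints of I′_α are not attained on J′, so I′_α = I_α. By (a), L′_τ ≥ L_α = L′_α. Dominance gives |I′_τ| ≤ |I′_α| − 2, and hence C ≥ A + 2.

**(c)** Direct the τ-axis so that its α-lollipops have height change A and its β-periods have height change −B. This directs β_r. Choose a directed segment Δ ⊂ β_r, at most one period long, with height change d(β). Translations along β_r and half-turns of β_r carry Δ to segments with the same property.

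Suppose no translate of Δ along β_r contains q′ or s⁺q_r in its interior. Then some translate lies in [s⁻q_r, q′] or in [q′, s⁺q_r], and so L′_τ ≥ d(β).

Otherwise we may choose Δ to contain s⁺q_r, because q′ is one of q_r, s⁻q_r and s⁺q_r. The cyclic word τ is then obtained by inserting the lollipop into Δ. This cuts τ into arcs with height changes d(β)+A and −d(β)−B. Hence L′_τ ≥ d(τ) ≥ d(β).

**(d)** Write b₀ = [q,sq], with h∘s = c − h. Each ray from q′ to an end of the α-axis contains ℓ₁, b₀, J and a full α-period starting at p. Its range therefore contains N_s. By Lemma 4.1, I′_α ⊃ c − Y_α.

Each ray from p to an end of the τ-axis contains ℓ₁. It continues along a segment [q₁, s₁q₁] and then along the s₁-image of a lollipop at q₁, for some half-turn s₁ of β₁. The configuration at q₁ is the image of the one at q under sα^{±1}. Applying Lemma 4.1 there gives I′_τ ⊃ c − (Y_α ± A).

So I′_α and I′_τ contain intervals of length |Y_α| that differ by a translation of size A. Now apply Lemma 4.2(b) to θ′.

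**(e)** If β is dominant, then Y_α = I_α ⊂ I′_α ⊂ Y′_α. Suppose β is not dominant. It suffices to show that Z′ ⊃ Z and that I′_α contains an endpoint of Z′ = [m′,M′].

Take φ(α) = A and φ(β) = B, and let the β-axis ascend in the direction of translation by β. Label the half-turns so that s⁺ = βs⁻. Write h∘s^± = c^± − h, so that c⁺ = c⁻ + B. The τ-axis ascends from s⁻q to s⁺q.

Beyond s⁺q, the τ-axis is the s⁺-image of a ray from q made of descending α-lollipops and descending β-periods. The maximum of h on that ray lies between M_α and M. By Lemma 4.1, therefore,

m′ = min N_{s⁺} = min(m, c⁺ − M).

Symmetrically, M′ = max(M, c⁻ − m). In particular Z′ ⊃ Z.

If c⁻ ≤ M + m ≤ c⁺, then Z′ = Z, and I_α already contains an endpoint.

Suppose M + m > c⁺. Then M′ = M and m′ = c⁺ − M < m. We are done if M ∈ I_α. Otherwise M is attained on [q,s⁺q], since M ∈ N_{s⁺} and c⁺ − I_α lies strictly below M. By symmetry this segment also attains m′.

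Since m′ < m, the segment does not lie on the ascending β-ray from q. So s⁺q precedes q, and the segment is b₀ ⊂ J′. Thus I′_α contains both endpoints of Z′.

The case M + m < c⁻ is symmetric. ∎

## 5. Proof of Theorem A

A triple (α,β;τ) has *type 0* if one of its loops has value 0. Its other two disks then have value 1. Otherwise it has *type +* if C = A + B, and *type −* if C = |A − B|.

We will often use the condition

**(∗)** L_λ ≥ n(λ) for both loops λ.

Call a triple *good* if it satisfies the condition below for its type.

**Type +.** For both loops λ,

L_λ + v(λ) ≥ n(λ) and |Y_λ| + 2v(λ) ≥ Φ(λ).

**Type 0.** Let ζ be the loop of value 0, and λ the other loop. We require L_ζ ≥ n(ζ) and one of the following:

- (0a) L_λ ≥ n(ζ), and ζ is not dominant.
- (0b) L_λ ≥ n(λ), and d(ζ) > n(λ).

**Type −.** We require (∗), and that the loops can be named κ, λ so that one of the following holds:

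- (−a) L_κ, L_λ ≥ Φ(κ).
- (−b) v(κ) ≤ v(λ) and d(τ) ≥ Φ(κ). If v(κ) < v(λ), then also L_λ > n(κ).
- (−c) v(κ) > v(λ) and d(λ) ≥ Φ(κ).

We record two consequences.

**(5.1)** A triple of type + that satisfies (∗) is good.

Indeed, |Y_λ| + 2v(λ) ≥ L_λ + v(λ), and v(λ) ≥ δ(λ).

**(5.2)** A good triple with v(τ) = 0 has d(τ) ≥ n(τ).

Such a triple has type − with A = B = 1, so (−a) or (−b) holds. Here d(τ) is the width of the whole axis, which is at least L_κ. In both cases d(τ) ≥ Φ(κ) = n(κ) + 1 ≥ n(τ).

**Proposition 5.1.** Every θ_i is good.

*Proof.* The loops of θ₀ have n = ν. Lemma 3.1 and (4.1) give (∗), which settles type +. In type 0 the ζ-axis is level, so I_ζ is the range of J and (0a) holds. In type −, Lemma 3.1 gives L_λ ≥ ν + v(λ) ≥ Φ(λ) for both loops. So (−a) holds, with κ a loop of least Φ.

Now suppose that θ = (α,β;τ) is good and that θ′ keeps α. References (a)–(e) are to Lemma 4.3. The type of θ′ is determined by Lemma 3.2(4).

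**Case 1: θ has type +.** Here C ≥ A + 1.

Suppose r ≥ 1. By (a),

L′_α ≥ L_α + A ≥ n(α),  L′_τ ≥ L_α + C ≥ n(α) + 1 ≥ n(τ).

So θ′ satisfies (∗). If r is even, (5.1) applies. If r is odd, θ′ has type −, and (d) gives d(τ′) ≥ |Y_α| + 2A ≥ Φ(α). Then (−b) holds with κ = α.

Suppose r = 0, so that θ′ has type +. The two inequalities for α persist, by (a) and (e). Also L′_τ + C ≥ L_α + A + 1 ≥ n(τ). Since Φ(τ) ≤ Φ(α) + 2, it remains to show

|Y′_τ| + 2C ≥ |Y′_α| + 2A + 2.

If α is not dominant in θ′, this follows from Y′_τ = Z′ ⊃ Y′_α. If α is dominant, the left side equals L′_τ + C and the right side equals L′_α + A + 2. The inequality then follows from (b).

**Case 2: θ has type 0 and α = ζ.** By (a), both new lollipops have width at least n(ζ). By (b), ζ is not dominant in θ′. So θ′ is good by (0a).

**Case 3: θ has type 0 and β = ζ.** Here A = C = 1. The triple θ′ has type + if r is even and type − if r is odd.

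Suppose (0b) holds. Then L′_α ≥ n(α). By (c), L′_τ ≥ d(ζ) ≥ n(α) + 1 ≥ n(τ). This gives (∗), which suffices if r is even. If r is odd, both new lollipops have width at least L_α + 1 ≥ Φ(α), giving (−a).

Suppose (0a) holds. Then L_α ≥ n(ζ) and |Y_α| = |Z| ≥ L_ζ ≥ n(ζ). Both loops of θ′ have n ≤ n(ζ) + 1 and Φ ≤ n(ζ) + 2.

- If r = 0, then L′_α, L′_τ ≥ n(ζ) by (a). Also |Y′_τ| ≥ |Y′_α| ≥ n(ζ) by (b) and (e). So θ′ is good.
- If r ≥ 1, then (a) gives (∗), which suffices if r is even. If r is odd, (d) gives d(τ′) ≥ n(ζ) + 2 ≥ Φ(α), so (−b) holds.

**Case 4: θ has type −.** We first claim that

**(5.3)** L′_τ ≥ Φ(κ) ≥ n(τ).

The second inequality holds because δ(κ) ≥ 1. The first follows from (a) under (−a), and from (4.1) under (−b). Under (−c) it follows from (a) and (4.1) if λ = α, and from (c) if λ = β.

Also L′_α ≥ L_α ≥ n(α). So θ′ satisfies (∗), and we are done if it has type +.

Suppose θ′ has type 0, that is, C = 0. If d(τ) > n(α), then (0b) holds. Otherwise (5.2) gives

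L′_α ≥ n(α) ≥ d(τ) ≥ n(τ).

If τ were dominant in θ′, the endpoints of I′_τ would be attained on its axis. We would then have d(τ) = |I′_τ| ≥ |I′_α| + 2 > L′_α, a contradiction. So (0a) holds.

Finally suppose θ′ has type −. There are two possibilities.

*(i) A < B and r is even.* Here B = A + C. By (2.1), min(Φ(α), Φ(τ)) ≤ Φ(κ), whichever loop κ is.

Under (−a) we have L_α ≥ Φ(κ). The same holds under (−c), where λ = α. In both cases θ′ satisfies (−a), by (a).

Under (−b) we have κ = α and d(τ) ≥ Φ(α). If C < A, this is condition (−c) for θ′. If C ≥ A, Lemma 4.2(a) gives d(τ′) ≥ d(τ) ≥ Φ(α), and (5.3) gives L′_τ > n(α). So θ′ satisfies (−b).

*(ii) A > B and r is odd.* Here C < A.

Under (−a) we have L_α ≥ Φ(κ) ≥ n(τ). Under (−b) we have λ = α, so L_α ≥ n(β) + 1 ≥ n(τ). In both cases (a) gives

L′_α, L′_τ ≥ n(τ) + C ≥ Φ(τ),

which is (−a).

Under (−c) we have κ = α. Then L′_α ≥ n(α) + A ≥ Φ(α) by (a), and L′_τ ≥ Φ(α) by (5.3). Again (−a) holds. ∎

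*Proof of Theorem A.* Apply (5.2) to θ_N, and then Proposition 2.1:

depth(τ\*) = n(τ\*) − ν ≤ d(τ\*) − ν ≤ 2g(K) − 1. ∎

## 6. Sharpness

The notation of §§3–5 is no longer in force. Write [a,b] = aba⁻¹b⁻¹.

A *frame* is a generating tuple (a,f,z,γ) of π₁Σ such that [a,f] = [z,γ] and a, z are null-homotopic in V. The standard diagram of S³ gives an *initial frame* (a₀,f₀,z₀,γ₀). In it, f₀ and γ₀ bound disks in W, and a₀, z₀ give a basis of F.

For any frame put

b = z⁻¹a,  u = γ⁻¹f,  v = γ⁻¹.

The tuple (a,u,b,v) determines the frame, by z = ab⁻¹, f = v⁻¹u and γ = v⁻¹. In these generators the relation reads

[u,a⁻¹] = [v,b⁻¹] =: σ.

The following four invertible moves take frames to frames.

- **R:** replace γ by γz.
- **S:** replace a by f⁻¹z⁻¹af and γ by z⁻¹f⁻¹γ.
- **T:** replace a, f by kak⁻¹, kfk⁻¹, where k = [a,f].
- **U:** keep a, u, and replace b, v by σbσ⁻¹, σvσ⁻¹.

For S, both new commutators equal f⁻¹γz⁻¹γ⁻¹fz. The other checks are immediate. The moves R, S and T preserve z and the conjugacy class of f. The move U preserves the homology classes of z and f.

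Surface groups are Hopfian. By the Dehn–Nielsen theorem, any generating tuple satisfying the relation is therefore the image of the initial frame under a homeomorphism of Σ. So in any frame, a and z bound disjoint disks in V, and f is a simple closed curve that misses z and meets a once. Thus a is a meridian of K_z. If f bounds an orientable surface of genus g in W, then g(K_z) ≤ g.

Apply the same observation to (u,a⁻¹,v,b⁻¹) and to the result of S. It shows that a, b, z are pairwise disjoint simple closed curves, so they bound a triple. By the symmetry (a,f,z,γ) ↦ (f,a,γ,z) of the relation, the curves f, u, v also cobound a pair of pants.

The move U is a Dehn twist about the separating curve σ. The curve z crosses σ essentially, since its homology class has a nonzero component on each side. So U changes the disk z and preserves the disks a and b.

**Lemma 6.1.** If f bounds a properly embedded orientable surface of genus g in W, then after U the new curve f′ bounds one of genus g+1.

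*Proof.* Let P and P′ be pairs of pants in Σ bounded by f, u, v and by f′, u, v. Attach a collar Σ×[0,3] to W, and extend the surface by

(f×[0,1]) ∪ (P×{1}) ∪ ((u∪v)×[1,2]) ∪ (P′×{2}) ∪ (f′×[2,3]).

The result is orientable because [f] = [f′] = [u] − [v] in H₁(Σ). It has one boundary component, and its Euler characteristic has dropped by two. ∎

Apply R and then U to the initial frame, and call the result ℱ₁. Put x = a₀ and y = z₀⁻¹a₀. In F, the new z is

x w y⁻¹ w⁻¹, where w = y x⁻¹ y⁻¹ x.

This is the standard relator of the figure-eight knot group. So in ℱ₁ the disk a is primitive, z has depth one, and f bounds a genus one surface in W.

**Lemma 6.2.** Suppose the path in 𝒯 from a triple μ ∪ {D} to 𝒯₀ begins with the edge to the pair μ. Then depth(D) = 1 + min{depth(D′) : D′ ∈ μ}.

*Proof.* Let D₀,…,D_k = D realize the depth. The union of the subtrees 𝒯_{D_i} is connected, meets 𝒯₀, and contains μ ∪ {D}. It therefore contains μ. So D_i ∈ μ for some i < k. This proves one inequality, and the other is clear. ∎

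*Proof of Theorem B.* The lower bound is Theorem A, and ℱ₁ realizes depth one.

Suppose we have a frame in which f bounds a surface of genus g, the disk z has depth k = 2g−1, and a has smaller depth. We construct frames with a surface of genus g+1 and with depths 2g and 2g+1.

For j ≥ 0, let D_j be the disk a after j applications of S. The disk b of that frame is D_{j+1}. The D_j have distinct homology classes [a] − j[z], so the triples {z,D_j,D_{j+1}} lie in order along a ray in 𝒯.

This ray eventually leads away from 𝒯₀. By Lemma 6.2, for large j,

depth(D_{j+1}) = 1 + min(k, depth(D_j)).

So the depths of the D_j are eventually equal to k+1. They start below k and change by at most one at each step. We can therefore choose j so that the depths of (D_j, D_{j+1}) are (k, k+1). We can also choose j so that they are (k+1, k+1).

For either choice, apply U to the j-th frame, obtaining a disk z′ ≠ z. By Lemma 6.2, the path from {z,D_j,D_{j+1}} to 𝒯₀ does not pass through {D_j,D_{j+1}}. Hence the path from {z′,D_j,D_{j+1}} to 𝒯₀ does. So z′ has depth k+1 for the first choice and k+2 for the second.

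By Lemma 6.1, the new f bounds a surface of genus g+1. The second choice continues the induction. ∎

## 7. Genus two knots that are not (1,1)

Let m be a nonzero integer. Starting from ℱ₁, apply in order

**(7.1)** T^m, S, T^m, S, T^{−2m}, S^{−2},

and then apply U. Let K_m be the knot K_z of the final frame. It has an unknotting tunnel, and g(K_m) ≤ 2 by Lemma 6.1. Its group is π = F/⟨⟨z⟩⟩, and the final a is a meridian.

For a prime p ≥ 5, let Λ = 𝔽_p[ω]/(ω²+ω+1), with the conjugation that sends ω to ω². Let Q_p be the group of maps of Λ of the forms

w ↦ εw + e,  w ↦ εw̄ + e  (ε ∈ {1,ω,ω²}, e ∈ Λ).

Products are compositions of maps. Taking linear parts gives an epimorphism Q_p → S₃ whose kernel has order p².

For c ∈ Λ, define ρ_c: F → Q_p by

a₀(w) = w̄ + c,  z₀(w) = ωw.

There are p⁴ homomorphisms F → Q_p with these linear parts. Since 1−ω is invertible, each is conjugate by a translation to some ρ_c.

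**Lemma 7.1.** Under ρ_c, the final a is conjugate by a translation to w ↦ w̄ + (1−18m)c̄. If p divides 1−18m, then ρ_c kills the final z.

*Proof.* We identify elements with their images. After the first move R,

u(w) = v(w) = ω²w,  b(w) = ω²(w̄+c),  σ(w) = ωw + (ω−ω²)c̄.

Then σbσ⁻¹(w) = ωw̄ + ω²c + (ω−ω²)c̄. So in ℱ₁,

z(w) = ω²w + (1−ω)(c−c̄),  f(w) = w + t,  where t = −3ω²c̄,

and γ has multiplier ω. Move the origin to the fixed point −ω(c−c̄) of z. In the new coordinate, z(w) = ω²w and a(w) = w̄ + c̄.

The moves S and T do not change the maps z and f. Write a(w) = ε(w̄+η). The commutator [a,f] is translation by εt̄ − t. The two moves therefore act as follows:

T: (ε, η) ↦ (ε, η + 2(t̄ − t/ε)),

S: (ε, η) ↦ (ωε, η + t̄ − t/(ωε)).

In (7.1) the contributions of S and S⁻¹ cancel. We end with ε = 1 and

η = c̄ + 2m[(t̄−t) + (t̄−ω²t) − 2(t̄−ωt)] = c̄ + 6mωt = (1−18m)c̄.

The last move U does not change a. This proves the first assertion.

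Now let p divide 1−18m. Just before the last move, a(w) = w̄ and b(w) = ωw̄. The multiplier of γ is again ω. Hence u has multiplier ω², and σ has multiplier ω. In particular σ has a unique fixed point.

Since a and b are involutions and σ = [u,a⁻¹] = [v,b⁻¹], both conjugate σ to σ⁻¹. So the fixed point of σ is fixed by a and b, and hence by z. It is therefore 0, and σ(w) = ωw.

It follows that σbσ⁻¹ = a. The final z, which is a(σbσ⁻¹)⁻¹, is trivial. ∎

*Proof of Theorem C.* The integer 1−18m is coprime to 6 and is not ±1. Choose a prime p dividing it. By Lemma 7.1 there are p⁴ homomorphisms π → Q_p with the same linear part, all sending the meridian a to an involution.

Suppose π were generated by a meridian and one other element. After conjugating, we may take that meridian to be a. A map w ↦ w̄ + e is an involution exactly when e + ē = 0, so a has at most p possible images. The other generator has at most p² possible images. This gives p⁴ ≤ p³, a contradiction.

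The group of a (1,1)-knot is a quotient of the group of a solid torus minus a trivial arc. It is therefore generated by a meridian and one other element. So K_m is nontrivial and is not a (1,1)-knot. By Theorem A its genus is not one, and hence it is two.

Torus knots are (1,1)-knots, and so are satellite knots of tunnel number one [MS]. By Thurston's hyperbolization theorem, K_m is hyperbolic.

It remains to show that there are infinitely many distinct K_m. For a knot, let 𝒫 be the set of primes p ≥ 5 such that some epimorphism from its group to S₃ has p⁴ lifts to Q_p, all sending meridians to involutions. This set is a knot invariant.

For K_m, the final z is homologous to z₀, so z₀ lies in the commutator subgroup of π. Any epimorphism π → S₃ thus sends z₀ to a 3-cycle and a₀ to a transposition. It is conjugate to the linear part used above.

If p ∈ 𝒫, then ρ₁(a) is an involution, and Lemma 7.1 gives p | 1−18m. The converse was shown above. So 𝒫(K_m) is the finite set of prime divisors of 1−18m. Every prime p ≥ 5 divides 1−18m for some m, so infinitely many different sets occur. ∎
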